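\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bH}{\mathbf H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
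\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title[Identity minus Hankel matrix on the spectrum]{Determinants of identity minus Hankel matrix\\ at the edge of and inside the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_N$ be the $N\times N$ section of a Hankel matrix $H$ with a piecewise continuous symbol. For piecewise H\"older symbols bounded by one and for $|\beta|<1$, Fedele and Gebert found the exponent in the power law for $\det(I_N-\beta H_N)$. They conjectured that their formula persists for $|\beta|=1$. We prove that it does, except for a class of unimodular symbols which we describe by a winding number. For these symbols we find the missing factor. Infinitely many jumps are allowed, and H\"older continuity is replaced by a condition which is necessary when $H$ is self-adjoint. For self-adjoint $H$ we treat every $\beta\in\C$: the formula for the modulus of the determinant holds along a set of $N$ of logarithmic density one if and only if $\beta Hu=u$ has no non-zero solution with power-like decay of its $\ell^2$ tails. A counterexample shows that self-adjointness cannot be dropped here.
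\end{abstract}

\maketitle

\section{Introduction and results}

Let $f$ be a bounded function on the unit circle $\T$ with Fourier coefficients $\widehat f(k)$. The Hankel matrix with symbol $f$ is the operator $H(f)=\{\widehat f(n+m)\}_{n,m\ge0}$ on $\ell^2=\ell^2(\Z_+)$. We write $H_N(f)$ for its upper left $N\times N$ block and study
\[
D_N^\beta(f):=\det\big(I_N-\beta H_N(f)\big),\qquad \beta\in\C .
\]
Fedele and Gebert \cite{FG}, building on work of Widom \cite{Wi}, proved that
\begin{equation}\label{eq:FG}
\log D_N^\beta(f)=-\frac{\gamma_f(\beta)}{2\pi^2}\log N+o(\log N),\qquad N\to\infty,
\end{equation}
where $\gamma_f$ is the function of the jumps of $f$ recalled in \eqref{eq:gamma}. Their hypotheses are that $|\beta|<1$, that $\|f\|_\infty\le1$, and that $f$ has finitely many jumps and is H\"older continuous of an order greater than $1/2$ up to the ends of the arcs between them. In the remarks after their main theorem they conjectured that \eqref{eq:FG} also holds for $|\beta|=1$.

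For $|\beta|<1$ the eigenvalues of $I_N-\beta H_N(f)$ stay away from zero. This is no longer so when $1/\beta$ belongs to the spectrum of $H(f)$, and a single eigenvalue may then change the exponent. The aim of this paper is to decide when that happens. We settle the conjecture, and for self-adjoint Hankel matrices we cover all complex $\beta$.

Here are two special cases. For $f(e^{it})=\sign(\cos t)$, the points $\pm1$ are the ends of the essential spectrum, and we obtain $D_N^{\pm1}(f)=N^{-1/4+o(1)}$. The Hilbert matrix $\bH=\{\pi^{-1}(n+m+1)^{-1}\}$ has spectrum $[0,1]$ and no eigenvalues \cite{Ma}. For every $\beta>1$ we obtain
\[
\log|\det(I_N-\beta\bH_N)|=\Big(\frac{\arcosh^2\beta}{2\pi^2}-\frac38+o(1)\Big)\log N
\]
as $N\to\infty$ outside a set of logarithmic density zero.

Earlier extensions of \eqref{eq:FG} to the spectrum concern generalized Hilbert matrices. For the matrix $\{\pi^{-1}(n+m+\alpha)^{-1}\}$, Gebert and Poplavskyi \cite{GP} treated $\alpha=1/2$ and $\beta=1$. Otte \cite{Ot} treated $\alpha\ge1/2$ and $\beta\notin(1,\infty)$, with remainder $O(1)$ if $\beta\ne1$. Gebert and K\"uttler \cite{GK} showed that the eigenvalues $\pm1$ of $\{\sin(\pi\alpha)/(\pi(n+m+\alpha))\}$, which appear for $\alpha<1/2$, do change the exponent. They computed it with remainder $O(1)$ when these eigenvalues are isolated, and sketched the half-integer case. Thus the conjecture needs some qualification. For general piecewise continuous symbols, Fedele \cite{Fe} found the limiting density of the singular values of $H_N(f)$, and of the eigenvalues in the self-adjoint case. Such a density does not control the eigenvalues closest to $1/\beta$. For Toeplitz plus Hankel determinants under structural or analyticity assumptions on the symbols, see \cite{BE2,DIK,GI}.

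The main idea of the proof is as follows. We equip the Hardy space with weights $|\omega|^{-2s}$, where $\omega$ is a polynomial vanishing at the large jumps of $f$. For small $s\neq0$ this moves the essential spectrum off the point $1/\beta$. The logarithm of a Gram determinant in the weighted space is convex in $s$, which lets us return to $s=0$ and control the small singular values of \emph{rectangular} sections of $I-\beta H(f)$. At the edge of the spectrum an inequality for contractions then leads to the square sections. Inside the spectrum we show that the eigenvalues of $H_N(f)$ cannot linger near $1/\beta$ as $N$ grows.

\subsection{Model and results}
We impose two conditions on the bounded symbol $f$.
\begin{itemize}
\item[(A)] The limits $f(z^\pm)=\lim_{\eps\searrow0}f(e^{\pm i\eps}z)$ exist at every $z\in\T$. We set
\[
c_z:=\frac{f(z^+)-f(z^-)}{2i}.
\]
\item[(B)] We have $\sum_z|c_z|^2<\infty$ and, as $N\to\infty$,
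\[
E_N(f):=\sum_{n=0}^{N-1}(n+1)|\widehat f(n)|^2=\frac{\log N}{\pi^2}\Big(\sum_{z\in\T}|c_z|^2+o(1)\Big).
\]
\end{itemize}
In the notation of \cite{FG}, $c_z=-i\varkappa_z(f)$. By (A), only finitely many $|c_z|$ exceed a given $\eps>0$, but the jumps may be dense in $\T$. The inequality ``$\ge$'' in (B) follows from (A), see \eqref{eq:energy}. So (B) says that $E_N(f)$ grows no faster than the jumps force it to.

\begin{example}
The symbols of \cite{FG} satisfy (A) and (B). So does every function of bounded variation, by Wiener's theorem on the Fourier coefficients of a measure \cite{Zy} and summation by parts. The Hilbert matrix is $\bH=H(\psi)$ with
\[
\psi(e^{it})=i\pi^{-1}e^{-it}(\pi-t),\qquad 0\le t<2\pi .
\]
This symbol has one jump, with $c_1=1$.
\end{example}

Put $b_z:=(c_zc_{\bar z})^{1/2}$, with either root, and
\begin{equation}\label{eq:gamma}
\gamma_f(\beta):=\pi\arcsin(\beta c_1)+\pi\arcsin(\beta c_{-1})+\sum_{z\in\T}\arcsin^2(\beta b_z).
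\end{equation}
Let $\Sigma$ be the set of $\beta$ for which one of the numbers $\beta c_1$, $\beta c_{-1}$, $\beta^2b_z^2$ ($z\ne\pm1$) lies in $[1,\infty)$. It is a locally finite union of radial half-lines. The function $\gamma_f$ is analytic on $\C\setminus\Sigma$, because $\pi\arcsin v+\arcsin^2v$ is analytic off $[1,\infty)$. Moreover,
\[
\Lambda_f(\beta):=-\frac{\Re\gamma_f(\beta)}{2\pi^2}
\]
extends continuously to $\C$, because the two boundary values of $\arcsin$ on its cuts are complex conjugate.

By Power's theorem \cite{Po}, \cite[Chap.~10]{Pe}, $I-\beta H(f)$ is Fredholm if and only if $\beta\notin\Sigma$. Hence the set $\cR$ of $\beta$ for which $I-\beta H(f)$ is invertible equals $\C\setminus\Sigma$ minus a relatively discrete set. It is open, connected and of full measure. For $\beta\in\cR$ we define $\log D_N^\beta(f)$, for large $N$, by continuation from $0$ along any fixed path in $\cR$. If $\|\beta H(f)\|\le1$, we define it as the sum of the principal logarithms of the eigenvalues. In that case all arguments in \eqref{eq:gamma} lie in the closed unit disc.

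Finally, let
\[
\cK:=\ker(I-\beta H(f))\subset\ell^2,\qquad
\cE:=\Big\{u\in\cK:\ \sum_{n\ge N}|u_n|^2=O(N^{-\eps})\text{ for some }\eps>0\Big\}.
\]
We will see that $\dim\cK<\infty$. The logarithmic density of $\cN\subset\N$ is the limit, as $K\to\infty$, of $(\log K)^{-1}\sum_{N\in\cN,\,N\le K}1/N$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f$ satisfy \textup{(A)} and \textup{(B)}, and let $\beta\in\C$.
\begin{enumerate}
\item We have $\limsup_{N\to\infty}\log|D_N^\beta(f)|/\log N\le\Lambda_f(\beta)$. The inequality is strict if $\cE\ne\{0\}$.
\item Let $\cE=\{0\}$. If $\|\beta H(f)\|\le1$ or $\beta\notin\Sigma$, then \eqref{eq:FG} holds.
\item Let $\cE=\{0\}$. If $H(f)$ is self-adjoint and $\beta\in\Sigma$, then $\log|D_N^\beta(f)|/\log N\to\Lambda_f(\beta)$ along a set of logarithmic density one.
\end{enumerate}
\end{theorem}

For $\|\beta H(f)\|\le1$ there is also a formula which makes no assumption on eigenvectors. Let $u^1,\dots,u^d$ be an orthonormal basis of $\cK$ and set
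\[
G_N:=\det\Big\{\sum_{n\ge N}u^i_n\,\overline{u^j_n}\Big\}_{i,j=1}^d\in[0,1],
\]
with $G_N=1$ if $d=0$.

\begin{theorem}\label{thm:edge}
Let $f$ satisfy \textup{(A)} and \textup{(B)}, and let $\|\beta H(f)\|\le1$. Then $D_N^\beta(f)=0$ if and only if $G_N=0$. If $G_N>0$ for all $N$, then
\[
\log D_N^\beta(f)=-\frac{\gamma_f(\beta)}{2\pi^2}\log N+\log G_N+o\Big(\log\frac N{G_N}\Big),\qquad N\to\infty .
\]
\end{theorem}

In the setting of the conjecture, the condition $\cE=\{0\}$ can be read off from the symbol. Suppose that $g$ satisfies (A) and
\begin{equation}\label{eq:unimod}
|g(v)|=1,\qquad g(\bar v)=\overline{g(v)}\qquad\text{for a.e. }v\in\T .
\end{equation}
Write $g(e^{it})=e^{i\vartheta(t)}$ for $0<t<\pi$. Here $\vartheta$ is chosen to have one-sided limits, with $\vartheta(t^+)-\vartheta(t^-)\in[-\pi,\pi)$ for all $t$ and $\vartheta(0^+)\in[-3\pi/2,\pi/2)$. This determines $\vartheta(\pi^-)$. We call $g$ \emph{exceptional} if \eqref{eq:unimod} holds and $\vartheta(\pi^-)>-\pi/2$.

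\begin{corollary}\label{cor:conj}
Let $f$ satisfy \textup{(A)} and \textup{(B)}, let $\|f\|_\infty\le1$ and let $|\beta|=1$. Then \eqref{eq:FG} holds if and only if $\beta f$ is not exceptional. In particular, it fails for at most two points $\pm\beta$ of $\T$, and for none unless $|f|=1$ a.e.
\end{corollary}

The next proposition shows that condition (B), the restriction to a subset of $\N$ and the self-adjointness in Theorem~\ref{thm:main}(iii) cannot be removed.

\begin{proposition}\label{prop:sharp}\leavevmode
\begin{enumerate}
\item Let $f$ satisfy \textup{(A)}, let $H(f)$ be self-adjoint and let the series \eqref{eq:gamma} converge. If \eqref{eq:FG} holds for all small real $\beta$, then $f$ satisfies \textup{(B)}.
\item For a dense set of $\beta>1$ we have $\liminf_{N\to\infty}\log|D_N^\beta(\psi)|/\log N=-\infty$.
\item There are a piecewise smooth symbol $f$ and $\beta>1$ such that $\cK=\{0\}$ and
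\[
\limsup_{N\to\infty}\frac{\log|D_{3N}^\beta(f)|}{\log N}<\Lambda_f(\beta).
\]
\end{enumerate}
\end{proposition}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The symbol $\sum_k2^{-k/2}v^{2^k}$ is H\"older continuous of order $1/2$ and violates (B). So the H\"older threshold in \cite{FG} is sharp.
\item In the exceptional case there need not be any exponent. Take $u(v)=1+\sum n^{-2}v^n$, summed over $n=2^{2^j}$ with $j\ge1$, and take $f(v)=u(v)/u(\bar v)$ and $\beta=1$. Then $f\in C^1(\T)$, $|f|=1$ and $\cK=\C u$. By Theorem~\ref{thm:edge}, the lower and upper limits of $\log D_N^1(f)/\log N$ are $-8$ and $-4$.
\item The factor $G_N$ comes from \cite{GK}, and so does the splitting into a bulk and an edge determinant which we use in Section~\ref{sec:edge}. There the edge determinant is compared with $G_N$ for self-adjoint operators with a spectral gap. Theorem~\ref{thm:edge} needs neither assumption.
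\item We do not recover the remainder $O(1)$ obtained for special matrices in \cite{Ot,GK}. If $H(f)$ is not self-adjoint, $\beta\in\Sigma$ and $\|\beta H(f)\|>1$, we prove only Theorem~\ref{thm:main}(i). By Proposition~\ref{prop:sharp}(iii), eigenvectors are not the only obstruction in that case.
\end{enumerate}
\end{remarks}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Unless stated otherwise, $f$ satisfies (A) and (B). We write $H=H(f)$ and $A=I-\beta H$. Let $P_N$ be the projection onto $\cP_N:=\operatorname{span}\{e_0,\dots,e_{N-1}\}$ and let $Q_N=I-P_N$. For an operator $X$ on $\ell^2$, $X_N$ denotes its compression to $\cP_N$. The trace norm and the Hilbert--Schmidt norm are $\|\cdot\|_1$ and $\|\cdot\|_2$, and $\Log$ is the principal logarithm. Constants $C$ and $c$ never depend on $N$.

\begin{proposition}\label{prop:regular}\leavevmode
\begin{enumerate}
\item $|\Tr H_N|+\|HP_N\|_2^2=O(\log N)$.
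\item If $\beta\in\cR$, then $\limsup_N\|A_N^{-1}\|<\infty$ and \eqref{eq:FG} holds.
\item For every $\beta$ we have $\dim\cK<\infty$. If $\beta\notin\Sigma$, then $\cK=\cE$.
\end{enumerate}
\end{proposition}

For a linear map $L:\cP_N\to\ell^2$ with singular values $\tau_1,\dots,\tau_N$, put
\[
n(\eta;L):=\#\{j:\tau_j\le\eta\},\qquad
\ell_\delta(L):=\sum_j\log_+\frac\delta{\tau_j}=\int_0^\delta n(\eta;L)\frac{\mathrm d\eta}\eta .
\]
A change of variables gives, for $a>0$,
\begin{equation}\label{eq:sqrt}
\int_0^\delta n(\sqrt{a\eta};L)\frac{\mathrm d\eta}\eta=2\ell_{\sqrt{a\delta}}(L).
\end{equation}
We call a sequence of maps $L_N:\cP_N\to\ell^2$, indexed by an infinite subset of $\N$, \emph{tame} if
\[
\lim_{\delta\to0}\limsup_{N\to\infty}\frac{\ell_\delta(L_N)}{\log N}=0 .
\]
Most of the work goes into the following statement about rectangular sections.

\begin{theorem}\label{thm:tame}\leavevmode
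\begin{enumerate}
\item Let $\|\beta H\|\le1$ and let $\Pi$ be the orthogonal projection onto $\cE$. Then the sequence $(A+\Pi)|_{\cP_N}$ is tame.
\item Let $\beta\ne0$, $\cE=\{0\}$ and $\theta>1$. Then the sequence $P_{\lceil\theta N\rceil}A|_{\cP_N}$ is tame.
\end{enumerate}
\end{theorem}

Proposition~\ref{prop:regular} is proved in Section~\ref{sec:regular}, and Theorem~\ref{thm:tame} in Section~\ref{sec:tame}. We combine them with two lemmas.

\begin{lemma}\label{lem:upper}
Let $F_N$ be $N\times N$ matrices with $\sup_N\|F_N\|_1<\infty$. Then, for every $\beta\in\C$,
\[
\limsup_{N\to\infty}\frac{\log|\det(A_N+F_N)|}{\log N}\le\Lambda_f(\beta).
\]
\end{lemma}

\begin{proof}
With $F_N$ fixed, the quotients are subharmonic functions of $\beta$. They are bounded above, locally uniformly in $\beta$ and uniformly in $N$, by Proposition~\ref{prop:regular}(i) and the inequality $\log|\det(I-X)|\le-\Re\Tr X+\frac12\|X\|_2^2$. For $\beta\in\cR$ the assertion follows from Proposition~\ref{prop:regular}(ii), since $\det(I+A_N^{-1}F_N)$ is bounded. Now let $\beta$ be arbitrary. By the sub-mean value inequality and Fatou's lemma, the upper limit is at most the mean of $\Lambda_f$ over any disc centred at $\beta$. It remains to shrink the disc.
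\end{proof}

\begin{lemma}\label{lem:compare}
Let $T_N$ be $N\times N$ matrices with eigenvalues $\lambda_j$. Assume that $\|T_N\|\le C$, that $|\Tr T_N|+\|T_N\|_2^2\le C\log N$ and that $I_N-T_N$ is tame. Suppose that either $\|T_N\|\le1$ and $\zeta=1-\eps$, or $T_N=T_N^*$ and $\zeta=1+i\eps$. Then
\[
\lim_{\eps\searrow0}\limsup_{N\to\infty}\frac1{\log N}\Big|\sum_j\Log\frac{1-\zeta\lambda_j}{1-\lambda_j}\Big|=0 .
\]
\end{lemma}

\begin{proof}
Fix $\delta>0$ and let $\eps$ be small in terms of $\delta$. In both cases $|1-\zeta\lambda_j|\ge\frac12|1-\lambda_j|$. If $|1-\lambda_j|\le\delta/e$, then also $|1-\zeta\lambda_j|\le\delta$, so the $j$th term has modulus at most $5\log(\delta/|1-\lambda_j|)$. Otherwise the term equals $(1-\zeta)\lambda_j+O_\delta(\eps|\lambda_j|^2)$. Thus, for all $j$,
\[
\Big|\Log\frac{1-\zeta\lambda_j}{1-\lambda_j}-(1-\zeta)\lambda_j\Big|\le6\log_+\frac\delta{|1-\lambda_j|}+C_\delta\,\eps|\lambda_j|^2 .
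\]
Weyl's inequalities for $(I_N-T_N)^{-1}$ and for $T_N$ give $\sum_j\log_+(\delta/|1-\lambda_j|)\le\ell_\delta(I_N-T_N)$ and $\sum_j|\lambda_j|^2\le\|T_N\|_2^2$. So the sum in the lemma has modulus at most $6\ell_\delta(I_N-T_N)+C_\delta\,\eps\log N$. Let $N\to\infty$, then $\eps\to0$, then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The inequality is Lemma~\ref{lem:upper} with $F_N=0$. Let $0\ne u\in\cE$. Since $A_NP_Nu=-P_NAQ_Nu$, the smallest singular value $\tau$ of $A_N$ is $O(N^{-\eps})$ for some $\eps>0$. In the singular value decomposition of $A_N$, replace $\tau$ by $1$. This gives a matrix $A_N+F_N$ with $\|F_N\|_1\le1$ for large $N$, and $|\det A_N|=\tau|\det(A_N+F_N)|$. Lemma~\ref{lem:upper} now gives the strict inequality.

(ii) If $\beta\notin\Sigma$, then $A$ has index zero and is injective by Proposition~\ref{prop:regular}(iii). So $\beta\in\cR$, and Proposition~\ref{prop:regular}(ii) applies.

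Now let $\|\beta H\|\le1$. For later use we allow $\cE\ne\{0\}$. A fixed vector of a contraction is also fixed by its adjoint. Hence $T':=\beta H-\Pi=\beta H(I-\Pi)$ is a contraction, and $A':=I-T'=A+\Pi$ satisfies
\begin{equation}\label{eq:contr}
\|A'x\|^2\le2\Re\ip{A'x}x,\qquad x\in\ell^2 .
\end{equation}
For $x\in\cP_N$ the right-hand side is at most $2\|A'_Nx\|\,\|x\|$. By the min-max principle,
\[
n(\eta;A'_N)\le n(\sqrt{2\eta};A'|_{\cP_N}).
\]
So $A'_N$ is tame, by \eqref{eq:sqrt} and Theorem~\ref{thm:tame}(i).

Let $\zeta=1-\eps\in(0,1)$. We have $|\Tr(T'_N)^k-\Tr(\beta H_N)^k|\le k\dim\cE$ for all $k$. The logarithmic series therefore shows that $\Tr\Log(I_N-\zeta T'_N)$ and $\log D_N^{\zeta\beta}(f)$ differ by at most $\eps^{-1}\dim\cE$. The segment $[0,\zeta\beta]$ lies in $\cR$, and $\gamma_f(\zeta\beta)\to\gamma_f(\beta)$ as $\eps\to0$. Proposition~\ref{prop:regular} and Lemma~\ref{lem:compare} yield
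\begin{equation}\label{eq:bulk}
\Tr\Log A'_N=-\frac{\gamma_f(\beta)}{2\pi^2}\log N+o(\log N).
\end{equation}
For $\cE=\{0\}$ this is \eqref{eq:FG}.

(iii) Here $\beta$ is real and non-zero, so $A=A^*$. Fix $\theta\in(1,2)$ and put
\[
N^+=\lceil\theta N\rceil,\qquad N^-=\lfloor N/\theta\rfloor,\qquad L_N=P_{N^+}A|_{\cP_N},\qquad a=5\|A\| .
\]
Let $m_N^\le(t)$ and $m_N^<(t)$ count the eigenvalues of $A_N$ which are $\le t$ and $<t$, respectively. Both are non-decreasing in $N$. We claim that, for $\eta>0$,
\begin{equation}\label{eq:cross}
m_N^\le(\eta)\le m_{N^+}^<(-\eta)+n(\sqrt{a\eta};L_N).
\end{equation}
There is a subspace of $\cP_N$ of dimension at least $m_N^\le(\eta)-n(\sqrt{a\eta};L_N)$ whose non-zero elements satisfy $\ip{Ax}x\le\eta\|x\|^2$ and $\|L_Nx\|^2>a\eta\|x\|^2$. For such $x$ put $y=x-\|A\|^{-1}L_Nx\in\cP_{N^+}$. Then $\|y\|\le2\|x\|$ and
\[
\ip{Ay}y\le\ip{Ax}x-\|A\|^{-1}\|L_Nx\|^2<-4\eta\|x\|^2\le-\eta\|y\|^2 .
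\]
In particular, the linear map $x\mapsto y$ is injective, and \eqref{eq:cross} follows.

Let $\nu(N)=m_N^<(0)$ and $\cN_\theta=\{N:\nu(N^-)=\nu(N^+)\}$. We apply \eqref{eq:cross} to $N$ and to $N^-$, noting that $(N^-)^+\le N$. This gives
\[
m_N^\le(\eta)\le\nu(N^+)+n(\sqrt{a\eta};L_N),\qquad
m_N^<(-\eta)\ge\nu(N^-)-n(\sqrt{a\eta};L_{N^-}).
\]
For $N\in\cN_\theta$ it follows that $n(\eta;A_N)\le n(\sqrt{a\eta};L_N)+n(\sqrt{a\eta};L_{N^-})$. By \eqref{eq:sqrt} and Theorem~\ref{thm:tame}(ii), $A_N$ is tame along $\cN_\theta$ whenever this set is infinite. Since $(1+i\eps)\beta\in\cR$ and $\Lambda_f$ is continuous, Proposition~\ref{prop:regular} and Lemma~\ref{lem:compare} show that $\log|D_N^\beta(f)|/\log N\to\Lambda_f(\beta)$ along $\cN_\theta$.

It remains to estimate the complement of $\cN_\theta$. If $2\le N\notin\cN_\theta$, there is $k\ge1$ with $\nu(k)<\nu(k+1)$ and $k/\theta<N<\theta(k+1)$. For a given $k$, the sum of $1/N$ over this range is at most $2\log\theta+C/k$. Since $\nu(k)\le\|\beta H_k\|_2^2$, there are at most $C\log K$ such $k$ below $2K$. The sum of their reciprocals is thus $O(\log\log K)$. Hence $\N\setminus\cN_\theta$ has upper logarithmic density at most $C\log\theta$, with $C$ independent of $\theta$.

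Let $\theta\to1$. We see that, for each $\eps>0$, the set of $N$ for which $\log|D_N^\beta(f)|/\log N$ differs from $\Lambda_f(\beta)$ by more than $\eps$ has logarithmic density zero. The usual diagonal argument completes the proof.
\end{proof}

\section{Analysis of the model operators}\label{sec:model}

We identify $\ell^2$ with the Hardy space $\cH^2$, so that $\cP_N$ consists of the polynomials of degree less than $N$. Let $P_+$ be the Riesz projection and let $\widetilde x(v)=x(\bar v)$. Then $H(f)x=P_+(f\widetilde x)$. For $z\in\T$ put $(U_zx)(v)=x(zv)$ and $\psi_z(v)=\psi(\bar zv)$. The symbol $\psi_z$ has a single jump, located at $z$, and
\[
\widehat\psi_z(n)=\frac{\bar z^n}{\pi(n+1)}\quad(n\ge0),\qquad H(\psi_z)=U_{\bar z}\bH U_{\bar z}.
\]

Let $f$ satisfy (A) and let $\eps>0$. If the finite set $Z\subset\T$ is large enough, then $f-\sum_{z\in Z}c_z\psi_z$ has essential oscillation less than $\eps/2$ near every point. A partition of unity and the Weierstrass theorem give
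\begin{equation}\label{eq:decomp}
f=\sum_{z\in Z}c_z\psi_z+q+r,\qquad q\text{ a trigonometric polynomial},\quad\|r\|_\infty<\eps .
\end{equation}
Given $\beta$, we fix one such decomposition with $\pm1\in Z=\overline Z$ and $|\beta|\,\|r\|_\infty\le1/2$. Let $(z_j,\mu_j)$ be the finite list consisting of $(1,\beta c_1)$, of $(-1,\beta c_{-1})$, and of the pairs $(z,\beta b_z)$ and $(z,-\beta b_z)$ for $z\in Z^\circ:=Z\setminus\{\pm1\}$. If $\beta\notin\Sigma$, then no $\mu_j$ lies in $[1,\infty)$. Put
\[
T^z=\beta c_zH(\psi_z),\qquad Y=\sum_{z\in Z^\circ}T^z,\qquad R=\beta H(r).
\]
The next lemma is a finite section version of Power's localization argument \cite[Chap.~10]{Pe}.

\begin{lemma}\label{lem:local}
Both $(I_N+Y_N)A_N$ and $A_N(I_N+Y_N)$ differ from
\begin{equation}\label{eq:product}
(I_N-R_N)\prod_jU_{z_j}^{-1}(I_N-\mu_j\bH_N)U_{z_j}
\end{equation}
by sequences which, extended by zero to $\ell^2$, converge in norm to compact operators. In particular, the corresponding operators without the index $N$ agree modulo compact operators.
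\end{lemma}

\begin{proof}
Consider the algebra of operator sequences which converge strongly together with their adjoints. The sequences which converge in norm to a compact operator form a closed ideal. We write $\equiv$ for equality modulo this ideal. For $w\in\T\setminus\{1\}$, summation by parts gives
\[
\Big|\sum_{k<N}\frac{w^k}{(n+k+1)(m+k+1)}\Big|\le\frac2{|1-w|(n+1)(m+1)} .
\]
By dominated convergence, $\bH_NU_w\bH_N$ converges in the Hilbert--Schmidt norm. It follows that $H_N(\psi_z)H_N(\psi_{z'})\equiv0$ unless $z'=\bar z$. Also $H_N(q)\equiv0$.

By \eqref{eq:decomp} applied to $r$, this symbol is a uniform limit of linear combinations of trigonometric polynomials and of $\psi_{z'}$ with $z'\notin Z$. So $R_NT^z_N\equiv T_N^zR_N\equiv0$ for $z\in Z$. Therefore both products in the lemma are congruent to
\[
I_N-R_N-T_N^{1}-T_N^{-1}-\sum_{z\in Z^\circ}T_N^zT_N^{\bar z},
\]
where the superscripts $\pm1$ denote points of $Z$. The product of any two different subtracted terms is $\equiv0$, so this expression factorizes. Since $T_N^zT_N^{\bar z}=\beta^2b_z^2U_z^{-1}\bH_N^2U_z$, we obtain \eqref{eq:product}.
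\end{proof}

We now introduce the weights. For $|s|\le1/4$ put
\[
\omega^s(v):=\prod_{z\in Z}(1-\bar zv)^s,\qquad X_s:=\omega^s\cH^2,\qquad\|x\|_{(s)}:=\|\omega^{-s}x\|_{L^2}.
\]
The space $X_s$ is the closure of the analytic polynomials in $L^2(|\omega|^{-2s})$, and it shrinks as $s$ grows. We have $|\ip xy|\le\|x\|_{(s)}\|y\|_{(-s)}$.

It is classical that $P_+$ is bounded on $L^2(|\omega|^{-2s})$, and on $L^p$ for $1<p<\infty$; see \cite{BS}. By interpolation, its norm tends to $1$ as $s\to0$ or $p\to2$. Since $Z=\overline Z$, the map $x\mapsto\widetilde x$ is isometric on $L^2(|\omega|^{-2s})$. Hence $H(g)$ has norm at most $\|P_+\|\,\|g\|_\infty$ on $X_s$ and on $\cH^p$. The projections $P_N$ and $Q_N=v^NP_+v^{-N}$ are uniformly bounded on these spaces.

\begin{lemma}\label{lem:fredholm}
There is $\alpha_0\in(0,1/4)$ such that, for $0<|\alpha|\le\alpha_0$, the operator $A$ is Fredholm on $X_\alpha$ and on $\cH^p$ with $1/p=1/2-\alpha$. For $0<\alpha<\alpha_0$, its kernels on all these spaces coincide. If $\beta\notin\Sigma$, they also coincide with $\cK$.
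\end{lemma}

\begin{proof}
We treat both scales at once by writing $X=\omega^s\cH^p$, with $s=0$ or $p=2$, and $\alpha=s+1/2-1/p$. For $z\in Z$, the rotation $U_z$ maps $X$ isometrically onto $X':=\omega^s(z\,\cdot)\cH^p$, and $|\omega^s(zt)|\asymp(1-t)^s$ for $0<t<1$. By the Fej\'er--Riesz inequality \cite{Du}, restriction to $(0,1)$ is a bounded map $\mathsf R:X'\to(1-t)^sL^p(0,1)$. Applying this to the dual exponents, we see that
\[
(\mathsf Sg)(v)=\frac1\pi\int_0^1\frac{g(t)}{1-tv}\dd t
\]
is bounded in the opposite direction. We have $\bH=\mathsf{SR}$. So $I-\mu\bH$ is Fredholm on $X'$ if and only if $I-\mu\mathsf{RS}$ is Fredholm, and the indices are equal.

Substitute $t=\tanh y$ and pass from $g$ to $e^{2\alpha y}g(\tanh y)/\cosh y$. This is an isomorphism of $(1-t)^sL^p(0,1)$ onto $L^p(0,\infty)$. It turns $\mathsf{RS}$ into the Wiener--Hopf operator with convolution kernel $\pi^{-1}e^{2\alpha y}\sech y$. Up to a scaling of the variable, the symbol of $I-\mu\mathsf{RS}$ is therefore
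\[
1-\mu\sech\big(\pi(\xi+i\alpha)\big),\qquad\xi\in\R .
\]
By Krein's theorem \cite{Kr}, the operator is Fredholm if the symbol has no real zero. Its index is then given by the winding number of the symbol, independently of $p$. The function $1-\mu\sech(\pi\,\cdot)$ has finitely many zeros in the strip $|\Im\xi|\le1/4$. Hence, for small $\alpha_0$, each $U_{z_j}^{-1}(I-\mu_j\bH)U_{z_j}$ is Fredholm on $X$ for $0<|\alpha|\le\alpha_0$, with constant index for $0<\alpha\le\alpha_0$. If $\beta\notin\Sigma$, we may include $\alpha=0$. After decreasing $\alpha_0$, we also have $\|R\|<1$ on $X$.

Let $K$ be one of the compact differences in Lemma~\ref{lem:local}. It is bounded on all our spaces, and $\|Q_NK\|\to0$ on $\ell^2$. Interpolation, applied to $Q_NKP_+$, shows that $\|Q_NK\|\to0$ on $X$. So $K$ is compact on $X$. Thus $B:=(I+Y)A$ and $A(I+Y)$ are Fredholm on $X$, and hence so is $A$. Moreover, the index of $B$ is constant for $0<\alpha\le\alpha_0$, and for $0\le\alpha\le\alpha_0$ if $\beta\notin\Sigma$.

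Let $1/p_0=1/2-\alpha_0$. By H\"older's inequality, $\cH^{p_0}$ embeds densely into $X$ when $\alpha<\alpha_0$. On passing from $\cH^{p_0}$ to $X$, the kernel of $B$ can only grow and the dimension of its cokernel can only decrease. If the index is unchanged, so is the kernel. Since $\ker A\subset\ker B$, the lemma follows.
\end{proof}

\section{Proof of Proposition \ref{prop:regular}}\label{sec:regular}

For every $f$ satisfying (A) and every $z\in\T$, we have the following form of a theorem of Luk\'acs \cite{Zy}:
\begin{equation}\label{eq:lukacs}
\lim_{N\to\infty}\frac1{\log N}\sum_{n=0}^{N-1}\widehat f(n)z^n=\frac{c_z}\pi .
\end{equation}
Indeed, this is clear for the symbols $\psi_{z'}$ and $q$ in \eqref{eq:decomp}. The contribution of $r$ is $O(\|r\|_\infty)$, by the $L^1$ bound for the Dirichlet kernel. Expanding the square and using \eqref{eq:lukacs}, we find for any decomposition \eqref{eq:decomp} that
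\begin{equation}\label{eq:energy}
0\le E_N(r)=E_N(f)-\frac{\log N}{\pi^2}\sum_{z\in Z}|c_z|^2+o(\log N).
\end{equation}

\begin{lemma}\label{lem:kernel}
The common kernel in Lemma~\ref{lem:fredholm} is $\cE$. In particular, $\cE=\cK\cap\bigcup_{p>2}\cH^p$.
\end{lemma}

\begin{proof}
An element of $\cE$ lies in $\ell^{p'}$ for $p'<2$ close to $2$. By the Hausdorff--Young inequality, it lies in $\cH^p$ for $p>2$ close to $2$.

Conversely, let $u\in\cK\cap\cH^p$ with $p>2$. Choose $p_1\in(2,p)$ such that $A$ is Fredholm on $\cH^{p_1}$. Put $h=\beta P_+f$, so that $u=P_+(h\widetilde u)$, and write $x_{[t]}(v)=x(e^{it}v)$. By (B), $\sum_nn^{1/2}|\widehat h(n)|^2<\infty$, so $\|h_{[t]}-h\|_{L^2}=O(|t|^{1/4})$. As $h\in L^m$ for all $m<\infty$, each norm $\|h_{[t]}-h\|_{L^m}$ is bounded by a multiple of some positive power of $|t|$. The function $y=u_{[t]}+u_{[-t]}-2u$ satisfies
\[
Ay=P_+\big((h_{[t]}-h)\widetilde{u_{[-t]}}+(h_{[-t]}-h)\widetilde{u_{[t]}}\big).
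\]
H\"older's inequality gives $\|Ay\|_{L^{p_1}}=O(|t|^\eps)$ for some $\eps\in(0,1)$.

Choose $M$ such that $P_M$ is injective on the kernel of $A$ in $\cH^{p_1}$. The Fredholm property gives
\[
\|y\|_{L^{p_1}}\le C\big(\|Ay\|_{L^{p_1}}+\|P_My\|\big),
\]
and $\|P_My\|=O(t^2)$. Hence $\sum_n(1-\cos nt)^2|u_n|^2=O(|t|^{2\eps})$. Averaging over $0<t<\pi/N$ yields $\|Q_Nu\|=O(N^{-\eps})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
(i) For every symbol $g$,
\begin{equation}\label{eq:traces}
\Tr H_N(g)=\sum_{n=0}^{2N-1}\frac{1+(-1)^n}2\,\widehat g(n),\qquad
\|H(g)P_N\|_2^2=\sum_{M\ge N}\frac{N}{M(M+1)}E_M(g).
\end{equation}
In the second identity, both sides equal $\sum_{n\ge0}\min(n+1,N)|\widehat g(n)|^2$. It implies that the upper limit of $\|H(g)P_N\|_2^2/\log N$ is at most that of $E_N(g)/\log N$. So (i) follows from \eqref{eq:lukacs} and (B).

(ii) First let $|\beta|(\|f\|_\infty+1)\le1/2$. Take any decomposition \eqref{eq:decomp} with $\eps<1$ and $\pm1\in Z$, and put $g=f-r$. This symbol is piecewise smooth. After a rescaling, the theorem of \cite{FG} gives \eqref{eq:FG} for $g$. Comparing the logarithmic series term by term, we get
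\[
|\log D_N^\beta(f)-\log D_N^\beta(g)|\le C|\Tr H_N(r)|+C\|H_N(r)\|_2\big(\|H_N(f)\|_2+\|H_N(r)\|_2\big),
\]
with $C$ independent of the decomposition. By \eqref{eq:lukacs}--\eqref{eq:traces} and (B), we have $\Tr H_N(r)=o(\log N)$ and
\[
\limsup_{N\to\infty}\frac{\|H_N(r)\|_2^2}{\log N}\le\frac1{\pi^2}\sum_{z\notin Z}|c_z|^2 .
\]
Let $Z$ exhaust the jumps. Then $\gamma_g(\beta)\to\gamma_f(\beta)$, and \eqref{eq:FG} follows for small $\beta$.

Now let $\beta\in\cR$. Suppose that $A_Nx_N\to0$ for unit vectors $x_N\in\cP_N$, along a subsequence. Every weak limit point of $(x_N)$ lies in $\ker A$, so $x_N\to0$ weakly. By Lemma~\ref{lem:local}, the image of $x_N$ under \eqref{eq:product} tends to zero in norm. However, the factors of \eqref{eq:product} have uniformly bounded inverses, because $\|R_N\|\le1/2$, $0\le\bH_N\le I_N$ and $\mu_j\notin[1,\infty)$. This contradiction shows that $\limsup_N\|A_N^{-1}\|<\infty$. By the Neumann series, the bound is uniform on compact subsets of $\cR$.

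Together with (i), this shows that the analytic functions
\[
\frac{\partial_\beta\log D_N^\beta(f)}{\log N}=-\frac{\Tr H_N+\beta\Tr(A_N^{-1}H_N^2)}{\log N}
\]
are uniformly bounded on each compact subset of $\cR$ for large $N$. Near $0$ they converge to $-\gamma_f'/(2\pi^2)$. By Vitali's theorem they do so locally uniformly on the connected set $\cR$. Integration along a path gives \eqref{eq:FG}.

(iii) The space $\cK$ is contained in the kernel of the Fredholm operator $A$ on $X_{-\alpha_0}$, so it is finite-dimensional. The second assertion follows from Lemmas~\ref{lem:fredholm} and~\ref{lem:kernel}.
\end{proof}

\section{Proof of Theorem \ref{thm:tame}}\label{sec:tame}

We keep the set $Z$ and the weights of Section~\ref{sec:model}, and fix $s_0\in(0,\alpha_0)$ with $\pi|Z|s_0\le1/2$. For a map $K:\cP_N\to X_s$, let $\|K\|_{(s)}$ and $\|K\|_{2,(s)}$ be its operator norm and its Hilbert--Schmidt norm when both spaces carry the norm $\|\cdot\|_{(s)}$.

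\begin{lemma}\label{lem:HS}
Let $|s|\le s_0$ and let $\phi_1,\dots,\phi_N$ be a basis of $\cP_N$ which is orthonormal in $X_s$. Then, uniformly in $s$,
\begin{gather}
\sum_j\|Q_N(\omega^{-s}\phi_j)\|^2\le C\log N,\label{eq:HS1}\\
\|H|_{\cP_N}\|_{2,(s)}^2\le C\log N,\label{eq:HS2}\\
0\le\log\det\{\ip{e_i}{e_j}_{(s)}\}_{i,j<N}\le C\log N.\label{eq:HS3}
\end{gather}
\end{lemma}

\begin{proof}
The map $Jx=\omega^{-s}x$ is unitary from $X_s$ onto $\ell^2$. Let $W$ be the Toeplitz operator with symbol $\omega^s/\widetilde{\omega^s}=\exp(2i\arg\omega^s)$. By the choice of $s_0$, we have $\|W-I\|\le1/2$. The symbol has uniformly bounded variation, so its Fourier coefficients are $O(1/|k|)$. This gives $\|[W,Q_N]\|_2^2\le C\log N$.

We have $WJx=P_+(\widetilde{\omega^{-s}}x)$. For $x\in\cP_N$ it follows that
\[
Q_NWJx=0,\qquad WJHx=HJx .
\]
The first identity gives $Q_NJx=W^{-1}[W,Q_N]Jx$, which proves \eqref{eq:HS1}. The second gives
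\[
\|H\phi_j\|_{(s)}\le2\|HP_NJ\phi_j\|+2\|H\|\,\|Q_NJ\phi_j\| .
\]
So \eqref{eq:HS2} follows from \eqref{eq:HS1} and Proposition~\ref{prop:regular}(i).

Finally, $P_NJ|_{\cP_N}$ is triangular with unit diagonal. Therefore
\[
\big(\det\{\ip{e_i}{e_j}_{(s)}\}\big)^{-1}=\det\{\ip{P_NJ\phi_i}{P_NJ\phi_j}\}=\det\big(I_N-\{\ip{Q_NJ\phi_i}{Q_NJ\phi_j}\}\big).
\]
The last Gram matrix has norm at most $1/4$, because $Q_NJx=Q_N(I-W)Jx$ on $\cP_N$. Its trace is bounded by \eqref{eq:HS1}. This proves \eqref{eq:HS3}.
\end{proof}

The next lemma is the central step. Nothing is assumed about the behaviour of its constants $c(s)$ as $s\to0$.

\begin{lemma}\label{lem:convex}
Let $K_N:\cP_N\to X_{s_0}$ be linear maps such that, uniformly for $|s|\le s_0$,
\[
\|K_N\|_{(s)}\le C,\qquad\|K_N\|_{2,(s)}^2+|\Tr P_NK_N|\le C\log N .
\]
Put $L_Nx=x-K_Nx$. Suppose that for each $s\in(0,s_0]$ there is $c(s)>0$ such that, for all large $N$, we have $\|L_Nx\|_{(s)}\ge c(s)\|x\|_{(s)}$ on $\cP_N$. Then $L_N$ is tame.
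\end{lemma}

\begin{proof}
Let $\rho_j(s)$ be the squared singular values of $L_N$ with respect to $\|\cdot\|_{(s)}$. We first show that
\begin{equation}\label{eq:moments}
\Big|\sum_j(1-\rho_j(s))\Big|+\sum_j(1-\rho_j(s))^2\le C\log N,\qquad|s|\le s_0 .
\end{equation}
The second sum is at most $(2+\|K_N\|_{(s)})^2\|K_N\|_{2,(s)}^2$. The first sum equals
\[
2\Re\Tr P_NK_N+2\Re\sum_j\ip{Q_NK_N\phi_j}{\phi_j}_{(s)}-\|K_N\|_{2,(s)}^2 .
\]
Since $\omega^{-s}Q_NK_N\phi_j\in\Ran Q_N$, we have
\[
|\ip{Q_NK_N\phi_j}{\phi_j}_{(s)}|\le C\|K_N\phi_j\|_{(s)}\|Q_N(\omega^{-s}\phi_j)\| .
\]
The Cauchy--Schwarz inequality and \eqref{eq:HS1} now give \eqref{eq:moments}.

For $0\le t\le1$ define
\begin{align*}
\Gamma(s,t)&:=\log\det\big\{(1-t)\ip{L_Ne_i}{L_Ne_j}_{(s)}+t\ip{e_i}{e_j}_{(s)}\big\}_{i,j<N},\\
\Phi(s,t)&:=\Gamma(s,t)-\Gamma(s,1)=\sum_j\log\big(t+(1-t)\rho_j(s)\big).
\end{align*}
The first matrix is the Gram matrix of the functions $F_i=(\sqrt{1-t}\,L_Ne_i,\sqrt t\,e_i)$ on two copies of $\T$, taken with the weight $|\omega|^{-2s}$. These functions do not depend on $s$. Let $m$ be normalized arc length on each copy. Andr\'eief's identity reads
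\[
e^{\Gamma(s,t)}=\frac1{N!}\int\big|\det\{F_i(v_k)\}\big|^2\prod_{k=1}^N|\omega(v_k)|^{-2s}\dd m(v_1)\cdots\mathrm dm(v_N).
\]
By H\"older's inequality, $\Gamma(\cdot,t)$ is convex.

By \eqref{eq:HS3}, \eqref{eq:moments} and the inequality $\log y\le y-1$, we have $\Gamma(s,t)\le C\log N$ for $|s|\le s_0$. For $y$ bounded away from zero, we also have $\log y\ge y-1-C(y-1)^2$. Since $\rho_j(s_0/2)\ge c(s_0/2)^2$, this gives $\Gamma(s_0/2,t)\ge-C\log N$ for large $N$. A convex function with these two bounds is Lipschitz on $[0,s_0/2]$ with constant $C\log N$. This applies to every $t\in[0,1]$ with the same $C$. Hence
\begin{equation}\label{eq:lip}
|\Phi(s,t)-\Phi(0,t)|\le Cs\log N,\qquad0\le s\le s_0/2,\quad0\le t\le1 .
\end{equation}

Next consider
\[
\Phi(s,t)-\Phi(s,0)=\sum_j\log\big(1-t+t/\rho_j(s)\big).
\]
For $0<t\le1/4$ and $\rho>0$ we have
\begin{equation}\label{eq:scalar}
\log_+\frac t\rho+t(1-\rho)-2t(1-\rho)^2\le\log\Big(1-t+\frac t\rho\Big)\le t(1-\rho)+t\,\frac{(1-\rho)^2}\rho .
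\end{equation}
The upper bound is $\log y\le y-1$. For $\rho\ge t$, the lower bound follows from concavity, which gives $\log(1-t+t/\rho)\ge-t\log\rho\ge t(1-\rho)$. For $\rho<t$ it holds because $1-\rho\ge3/4$.

Let $t=\delta^2$. We use the lower bound in \eqref{eq:scalar} at $s=0$ and the upper bound at a fixed $s\in(0,s_0/2]$. With \eqref{eq:moments} and \eqref{eq:lip} we obtain
\[
\limsup_{N\to\infty}\frac{2\ell_\delta(L_N)}{\log N}\le Cs+C\big(1+c(s)^{-2}\big)\delta^2,
\]
where $C$ depends neither on $s$ nor on $\delta$. Let $\delta\to0$ and then $s\to0$.
\end{proof}

For the second part of Theorem~\ref{thm:tame}, we need to know that the entries of $Hx$ between $N$ and $\theta N$ control all later ones.

\begin{lemma}\label{lem:UC}
Let $0<s\le s_0$ and $\theta>1$. Along some sequence $N\to\infty$, let $x_N\in\cP_N$ satisfy $\|x_N\|_{(s)}\le1$ and $\|(P_{\lceil\theta N\rceil}-P_N)Hx_N\|_{(s)}\to0$. Then $\|Q_NHx_N\|_{(s)}\to0$ along a subsequence.
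\end{lemma}

\begin{proof}
Put $s_z=s$ for $z\in Z$ and $s_z=0$ otherwise. Let $a=(a_n)_{n\ge0}$ vanish for $n\ge K$, and let $\Var a=\sum_n|a_n-a_{n+1}|$. Summation by parts gives $|\sum_na_n\bar z^nv^n|\le\min(K,2/|v-z|)\Var a$. Integrating against the weight, we obtain
\begin{equation}\label{eq:packet}
\Big\|\sum_na_n\bar z^nv^n\Big\|_{(\pm s)}\le C_zK^{1/2\pm s_z}\Var a .
\end{equation}

For $\Re\xi>0$ define
\[
g_{z,N}(\xi):=\frac{N^{s_z-1/2}}\pi\sum_{m<N}\frac{\bar z^m(x_N)_m}{\xi+(m+1)/N}.
\]
Then, for $n\ge1$,
\begin{equation}\label{eq:profile}
(H(\psi_z)x_N)_n=\bar z^nN^{-1/2-s_z}g_{z,N}(n/N).
\end{equation}
The sequence $(\xi+(m+1)/N)^{-1}$, cut off at $m=N$, has variation at most $3/|\xi|$. By duality and \eqref{eq:packet} at the point $\bar z$, we get $|g_{z,N}(\xi)|\le C_z/|\xi|$. By Montel's theorem and a diagonal argument, we may assume that $g_{z,N}\to g_z$ locally uniformly for each of the countably many $z$ with $c_z\ne0$.

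We claim that all $g_z$ vanish. Fix such a point $z$ and $\xi\in(1,\theta)$, and put
\[
y_N=N^{s_z-1/2}\sum_{N\le n<\xi N}\bar z^nv^n .
\]
By \eqref{eq:packet}, $\|y_N\|_{(-s)}\le C$. So $\ip{Hx_N}{y_N}\to0$ by hypothesis. On the other hand, \eqref{eq:profile} gives
\[
\ip{H(\psi_w)x_N}{y_N}=N^{s_z-s_w-1}\sum_{N\le n<\xi N}(\bar wz)^ng_{w,N}(n/N).
\]
For $w=z$ this tends to $\int_1^\xi g_z$. For $w\ne z$ it is $O(N^{s-1})$, by summation by parts and Cauchy's estimate. A trigonometric polynomial contributes nothing for large $N$, and $|\ip{H(r)x_N}{y_N}|\le C\|r\|_\infty$ for every bounded $r$. Using \eqref{eq:decomp} with arbitrarily small $\eps$, the weight being kept fixed, we conclude that $c_z\int_1^\xi g_z=0$. As $\xi\in(1,\theta)$ is arbitrary and $g_z$ is analytic, $g_z=0$.

Now split $Q_NH(\psi_z)x_N$ into the blocks $2^kN\le n<2^{k+1}N$, $k\ge0$. By \eqref{eq:packet}, \eqref{eq:profile} and Cauchy's estimate, the norm of the $k$th block in $X_s$ is at most $C_z2^{-k(1/2-s)}$. For fixed $k$ it tends to zero, because $g_z=0$. Hence $\|Q_NH(\psi_z)x_N\|_{(s)}\to0$ whenever $c_z\ne0$. Another application of \eqref{eq:decomp} finishes the proof.
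\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
(i) By Lemma~\ref{lem:kernel}, $\cE\subset X_{s_0}$. So the finite rank operator $\Pi$ is bounded on $X_s$, uniformly for $|s|\le s_0$. By \eqref{eq:HS2} and Proposition~\ref{prop:regular}(i), the maps $K_N=(\beta H-\Pi)|_{\cP_N}$ satisfy the upper bounds in Lemma~\ref{lem:convex}.

Since $\cE$ reduces $\beta H$, the kernel of $A+\Pi$ in $\ell^2$ is $\cK\ominus\cE$. For $0<s\le s_0$ we have $\cK\cap X_s=\cE$, so $A+\Pi$ is injective on $X_s$. It is also Fredholm there, and hence
\begin{equation}\label{eq:below}
\|(A+\Pi)x\|_{(s)}\ge c(s)\|x\|_{(s)},\qquad x\in X_s .
\end{equation}
Lemma~\ref{lem:convex} applies.

(ii) The maps $K_N=\beta P_{\lceil\theta N\rceil}H|_{\cP_N}$ satisfy the upper bounds for the same reasons. Suppose that the lower bound in Lemma~\ref{lem:convex} fails for some $s\in(0,s_0]$. Then there are $x_N\in\cP_N$ with $\|x_N\|_{(s)}=1$ and $P_{\lceil\theta N\rceil}Ax_N\to0$ in $X_s$, along a subsequence. Applying $P_N$ and $Q_N$, we get $P_NAx_N\to0$ and $(P_{\lceil\theta N\rceil}-P_N)Hx_N\to0$ in $X_s$. By Lemma~\ref{lem:UC}, $Ax_N\to0$ in $X_s$ along a further subsequence. This is impossible, because $A$ is Fredholm and injective on $X_s$.
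\end{proof}

\section{Proof of Theorem \ref{thm:edge}}\label{sec:edge}

Let $\cF$ be a subspace of $\cK$, let $\Pi$ now be the orthogonal projection onto $\cF$, and put $A'=A+\Pi$. As in Section~\ref{sec:main}, inequality \eqref{eq:contr} holds. Moreover, $\ker A'=\cK\ominus\cF$, and $A'u=A'^*u=u$ for $u\in\cF$. By \eqref{eq:contr}, $\ker A'_N=\cP_N\cap\ker A'$. For $\cF=\{0\}$ this shows that $D_N^\beta(f)=0$ exactly when $\cP_N\cap\cK\ne\{0\}$, that is, when $G_N=0$.

From now on let $G_N>0$ for all $N$, and let $\cF$ be $\cE$ or $\cK$. Then $A'_N$ is invertible. Let $G_N(\cF)$ be the determinant of the form $\|Q_Nu\|^2$ on $\cF$. The eigenvalues of this form lie in $(0,1]$. Hence, by interlacing,
\begin{equation}\label{eq:gram}
G_N(\cE)\ge G_N(\cK)=G_N,\qquad\|Q_Nu\|^2\ge G_N\|u\|^2\quad(u\in\cK).
\end{equation}
Following \cite{GK}, we write
\begin{equation}\label{eq:factor}
D_N^\beta(f)=\det A'_N\,\det M,\qquad M:=\big(I-\Pi(A'_N)^{-1}P_N\big)\big|_\cF .
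\end{equation}

For $u\in\cF$ put $w=u-(A'_N)^{-1}P_Nu$. Then $\Pi w=Mu$, $Q_Nw=Q_Nu$ and $P_NA'w=0$. For $u'\in\cF$ it follows that
\[
\ip{Mu}{u'}=\ip w{A'^*u'}=\ip{A'w}{Q_Nu'},\qquad\ip{Mu}u=\ip{A'w}w .
\]
By \eqref{eq:contr},
\begin{equation}\label{eq:M}
\|A'w\|^2\le2\Re\ip{Mu}u\le2\|A'w\|\,\|Q_Nu\| .
\end{equation}

\emph{Upper bound.} Take $\cF=\cK$. By \eqref{eq:M}, $|\ip{Mu}{u'}|\le2\|Q_Nu\|\,\|Q_Nu'\|$. Hence $|\det M|\le2^dG_N$. Lemma~\ref{lem:upper} and \eqref{eq:factor} give
\[
|D_N^\beta(f)|\le G_N\,N^{\Lambda_f(\beta)+o(1)} .
\]

\emph{Lower bound.} Take $\cF=\cE$ and $\|u\|=1$. We showed in Section~\ref{sec:main} that $A'_N$ is tame, so $\|(A'_N)^{-1}\|\le N$ for large $N$. Since $\|x\|_{(s_0)}\le C\|x\|_\infty\le CN^{1/2}\|x\|$ on $\cP_N$, we get $\|A'w\|_{(s_0)}\le C\|w\|_{(s_0)}\le CN^2$. Let $0<\sigma<1$ and $s=\sigma s_0$. By \eqref{eq:below} and H\"older's inequality,
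\[
\|Q_Nu\|\le\|w\|\le C\|w\|_{(s)}\le C_\sigma\|A'w\|_{(s)}\le C_\sigma\|A'w\|^{1-\sigma}N^{2\sigma}.
\]
Put $\eps=\sigma/(1-\sigma)$. Using \eqref{eq:gram} and \eqref{eq:M}, we obtain
\[
\Re\ip{Mu}u\ge c_\eps(G_NN^{-4})^\eps\|Q_Nu\|^2,\qquad u\in\cE .
\]
In a basis of $\cE$ which is orthonormal for the form $\|Q_Nu\|^2$, this bounds all singular values of the matrix of the form $\ip{Mu}{u'}$ from below. Therefore
\[
|\det M|\ge\big(c_\eps(G_NN^{-4})^\eps\big)^{\dim\cE}G_N(\cE).
\]
Here $\eps>0$ is arbitrary. With \eqref{eq:bulk}, \eqref{eq:gram} and \eqref{eq:factor}, this gives the required lower bound for $\log|D_N^\beta(f)|$.

\emph{The argument.} Keep $\cF=\cE$. For $0\le t\le1$ we have
\[
\det(A'_N-t\Pi_N)=\det A'_N\,\det\big((1-t)I+tM\big).
\]
All three matrices are invertible and have non-negative real part. By continuity in $t$,
\[
\log D_N^\beta(f)=\Tr\Log A'_N+\Tr\Log M .
\]
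Since $|\Im\Tr\Log M|\le d\pi/2$, the imaginary part of the assertion follows from \eqref{eq:bulk}.\qed

\section{Proofs of Corollary \ref{cor:conj} and Proposition \ref{prop:sharp}}

The following argument is a factorization of the kind which Basor and Ehrhardt \cite{BE1} use to compute defect numbers of Toeplitz plus Hankel operators.

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Put $g=\beta f$. By Theorem~\ref{thm:main}, we have to show that $\cE\ne\{0\}$ if and only if $g$ is exceptional. If $u=P_+(g\widetilde u)$, then $\|g\widetilde u\|_{L^2}\le\|u\|$ forces $u=g\widetilde u$. By Lemma~\ref{lem:kernel}, $\cE$ therefore consists of the solutions of $u=g\widetilde u$ in $\bigcup_{p>2}\cH^p$. A non-zero solution vanishes only on a null set, so its existence implies $g\widetilde g=1$ a.e. As $|g|\le1$, this is \eqref{eq:unimod}. It determines $\beta^2$, which proves the last sentence of the corollary.

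Assume \eqref{eq:unimod}. Write $\vartheta(\pi^-)=2\pi k+\pi b$ with $k\in\Z$ and $b\in(-\frac12,\frac32]$. Then $g$ is exceptional if and only if $k\ge0$. Let $\vartheta_0$ be the odd extension of $\vartheta(t)-2kt$, regarded as a function on $\T$, and denote its jump at $z$ by $-2\pi a_z$. By our normalization,
\[
a_{\pm1}\in(-\tfrac12,\tfrac32],\qquad a_z\in(-\tfrac12,\tfrac12]\quad(z\ne\pm1).
\]
Also $\inf_za_z>-\frac12$, because only finitely many $|a_z|$ exceed $\frac14$. The outer function $u_0=\exp(iP_+\vartheta_0)$ has argument $\vartheta_0/2$, and $g=v^{2k}u_0/\widetilde{u_0}$.

Fix $m<\infty$. For a large finite set $Z'\ni\pm1$, the argument of $u_0\prod_{z\in Z'}(1-\bar zv)^{-a_z}$ has only small jumps. So it differs from a real trigonometric polynomial by less than $\pi/(2m)$ in $L^\infty$. By Zygmund's theorem on the exponential integrability of conjugate functions \cite{Zy}, this product and its reciprocal belong to $\cH^m$. Since $m$ is arbitrary,
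\[
u_0\in\cH^p\ \text{ for some }p>2,\qquad(1-v^2)/u_0\in\cH^p\ \text{ for all }p<2 .
\]
If $k\ge0$, then $v^ku_0$ is a non-zero element of $\cE$. If $k<0$ and $u\in\cE$, then $F=(1-v^2)u/u_0$ lies in $\cH^1$, and so does $\widetilde F=-v^{-2k-2}F$. Thus $F$ is constant, and the same identity gives $F=0$. Hence $\cE=\{0\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(i) By \eqref{eq:lukacs}, $c_{\bar z}=\overline{c_z}$. So we may take $b_z=|c_z|$, and the convergence of \eqref{eq:gamma} means that $\sum_z|c_z|^2<\infty$. For small real $\beta$,
\[
\beta^2E_N(f)\le\beta^2\Tr H_N^2\le-\log\det(I_N-\beta^2H_N^2)=\frac{\log N}{\pi^2}\Big(\sum_z\arcsin^2(\beta|c_z|)+o(1)\Big).
\]
Divide by $\beta^2\log N$, and let $N\to\infty$ and then $\beta\to0$. This gives the upper bound in (B). The lower bound follows from \eqref{eq:energy}.

(ii) Since $\bH_N\to\bH$ strongly, every point of $[0,1]$ is a limit of eigenvalues of $\bH_N$. Hence, for every $k$, the open set $\bigcup_{N\ge k}\{\beta>1:|D_N^\beta(\psi)|<N^{-k}\}$ is dense in $(1,\infty)$. The assertion follows from Baire's theorem.

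(iii) Choose $\zeta$ with $\zeta^2=\sqrt3-2$, so that $|\zeta|<1$ and $1+4\zeta^2+\zeta^4=0$. We identify $\ell^2$ with $\ell^2\otimes\C^3$ by writing each index as $3n+i$, $0\le i\le2$. Let $V$ be the $3\times3$ matrix which reverses the order of the coordinates. The projections $V_\pm=(I\pm V)/2$ have ranks $2$ and $1$, respectively. Put $k=(\zeta^{3n})_{n\ge0}$ and $w=(1,\zeta,\zeta^2)^{\mathsf T}$, where $\mathsf T$ denotes transposition without conjugation. Then
\[
w^{\mathsf T}V_+w=0,\qquad V_+w\ne0,\qquad\sigma:=w^{\mathsf T}V_-w=\tfrac12(1-\zeta^2)^2\ne0 .
\]
For a parameter $t\in\C$ define
\[
f(v)=v^2\psi(v^3)+\frac t{1-\zeta v},\qquad f_1(v)=-\psi(v)+\frac{t\sigma}{1-\zeta^3v}.
\]
Then $H(f)=\bH\otimes V+t\,kk^{\mathsf T}\otimes ww^{\mathsf T}$ and $H(f_1)=-\bH+t\sigma kk^{\mathsf T}$. The jumps of $f$ lie at the cube roots of unity, with $c_z=z^2$. Hence
\[
\gamma_f(\beta)=\pi\arcsin\beta+3\arcsin^2\beta=2\gamma_\psi(\beta)+\gamma_{f_1}(\beta).
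\]
For small $\beta$ we have
\[
(I-\beta\bH_N\otimes V)^{-1}=(I_N-\beta\bH_N)^{-1}\otimes V_++(I_N+\beta\bH_N)^{-1}\otimes V_- .
\]
Since $w^{\mathsf T}V_+w=0$, the formula for the determinant of a rank one perturbation gives
\begin{equation}\label{eq:example}
D_{3N}^\beta(f)=D_N^\beta(\psi)^2\,D_N^\beta(f_1).
\end{equation}
Both sides are polynomials in $\beta$, so \eqref{eq:example} holds for all $\beta$.

We now choose $\beta$ and $t$. The spectral measure $\mu$ of $k$ for $\bH$ is supported in $[0,1]$ and has no atoms. For $\mu$-a.e. $x$ we have $\liminf_{\eps\to0}\eps^{-1}\mu((x-\eps,x+\eps))>0$, and hence $\int(y-x)^{-2}\dd\mu(y)=\infty$. So $k\notin\Ran(I-\beta\bH)$ for uncountably many $\beta>1$. The function $\rho(\beta)=k^{\mathsf T}(I+\beta\bH)^{-1}k$ is analytic near $[0,\infty)$, and $\rho(0)\ne0$. We may therefore pick such a $\beta$ with $\rho(\beta)\ne0$. We set $t=1/(\beta\sigma\rho(\beta))$.

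With this choice, $I-\beta H(f_1)$ annihilates $(I+\beta\bH)^{-1}k$. The set $\Sigma$ of the symbol $f_1$ is $(-\infty,-1]$. By Proposition~\ref{prop:regular}(iii), the inequality in Theorem~\ref{thm:main}(i) is strict for $f_1$. The inequality for $\psi$ and \eqref{eq:example} then give the asserted strict inequality for $f$.

Finally, let $u=\beta H(f)u$ with $u\in\ell^2$. Then $(I-\beta\bH\otimes V)u=c\,k\otimes w$ for some $c\in\C$. Applying $I\otimes V_+$ shows that $ck\in\Ran(I-\beta\bH)$, so $c=0$. Since $\bH$ has no eigenvalues, $u=0$. Thus $\cK=\{0\}$.
\end{proof}

\end{document}
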